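\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\pui}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Li\'enard equations]{Strong minimality and algebraic relations for Li\'enard equations}
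\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equations $x''+f(x)x'+g(x)=0$ with $f,g$ rational over an arbitrary differential field. A superlinear, nonresonant equation either reduces explicitly to a linear equation of order one, or is strongly minimal once finitely many invariant curves are removed. For constant coefficients we characterize minimality with no hypothesis on $f$ and $g$. Outside of some small degrees, we show that all algebraic relations between generic solutions of minimal nonresonant equations come from affine relations between pairs. In particular the van der Pol equation, with any forcing term, is strongly minimal, and its nonalgebraic solutions are algebraically independent up to sign.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Li\'enard equation
\begin{equation}\tag{E}\label{E}
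x''+f(x)x'+g(x)=0,\qquad f,g\in K(x),
\end{equation}
over a differential field $K$ of characteristic zero. The family contains the forced van der Pol and Duffing oscillators, the travelling wave equation of Fisher, and the first two Painlev\'e equations. We ask when solutions of \eqref{E} can be built from equations of order one, and which algebraic relations hold between solutions.

\subsection{Model theory}
The first question is the question of strong minimality. Call \eqref{E} \emph{minimal} if a solution which has transcendence degree two over $K$ has transcendence degree zero or two over every differential field extension of $K$.

Freitag, Jaoui, Marker and Nagloo \cite{FJMN}, extending work of Poizat and of Brestovski \cite{Br}, answered both questions when $K=\C$ and $g=0$. For $g\neq0$ they obtained the weaker property of orthogonality to the constants, for generic members of certain families. Minimality is also known for the first two Painlev\'e equations \cite{Ma,Ni88,Um,UW}, and for autonomous equations with a nonresonant equilibrium lying on no invariant curve \cite{Ja}. The Lotka--Volterra system is treated in \cite{DN}.

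Let $m$ and $n$ be the degrees of $f$ and $g$, that is, their pole orders at infinity, and put
$$M=\max\Big(m,\frac{n-1}2\Big).$$
We call \eqref{E} \emph{superlinear} if $M>0$. Its \emph{singular points} are then $\infty$ and the multiple poles of $f$ or $g$. The point $\infty$ is \emph{resonant} if $n=2m+1$ and the roots of $(m+1)c^2+f_mc+g_n$ have rational ratio, where $f_m,g_n$ are the leading coefficients. Resonance at a pole is similar (Definition \ref{types}).

\begin{thmA}
Suppose that \eqref{E} is superlinear and has $s$ singular points, none of them resonant. Then exactly one of the following holds.
\begin{enumerate}
\item There are $q,r\in K(x)$ and $\lambda,\nu\in K$ such that
$$u=x'+q(x)\qquad\text{or}\qquad u=(x'+q(x))^2+r(x)$$
satisfies $u'=\lambda u+\nu$ along the solutions of \eqref{E}. The equation is not minimal.
\item Over all differential field extensions of $K$ together, \eqref{E} has at most $2s$ invariant curves. The equation is minimal, and the solutions lying on none of these curves form a strongly minimal set.
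\end{enumerate}
\end{thmA}

The hypothesis holds, with $s=1$, for every nonlinear polynomial equation with $n\neq 2m+1$. Alternative (1) is tested by comparing coefficients. Corollary \ref{list} lists the autonomous polynomial cases, and Example \ref{newton} recovers the minimality of the two Painlev\'e equations.

\subsection{Special solutions and integrability}
A generic solution of a minimal equation lies in no tower of extensions of transcendence degree one. In particular it is neither Liouvillian nor Pfaffian \cite[\S4.1]{FJMN}. For constant coefficients, the only obstruction to minimality is integrability of the simplest kind. No assumption on growth or resonance is needed here.

\begin{thmB}
For $f,g\in\C(x)$ the following are equivalent.
\begin{enumerate}
\item The solutions of \eqref{E} outside of finitely many invariant curves form a strongly minimal set.
\item The equation \eqref{E} is minimal.
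\item The generic type of \eqref{E} is orthogonal to the constants.
\item No nonconstant $u\in\C(x,x')$ satisfies $u'=\lambda u+\nu$ with $\lambda,\nu\in\C$.
\end{enumerate}
\end{thmB}

For instance, if $f$ has two simple poles then \eqref{E} is minimal for every $g\in\C(x)$ (Corollary \ref{residues}).

\subsection{Algebraic relations between solutions}
Call \eqref{E} \emph{admissible} if $\infty$ is not resonant and
$$m\geq2,\quad\text{or}\quad n\geq6,\quad\text{or}\quad n=4,\quad\text{or}\quad (m,n)=(1,3).$$

\begin{thmC}
Let $x_1,\dots,x_k$ be solutions, each generic over $K$, of minimal admissible Li\'enard equations over $K$. The equations need not be distinct. Then $x_1,x_1',\dots,x_k,x_k'$ are algebraically independent over $K$, unless $x_i=ax_j+b$ for some $i\neq j$ and some $a,b\in K^{alg}$.
\end{thmC}

\begin{corD}
For $\epsilon\in\C^*$ and any $\varphi\in K$, the van der Pol equation
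$$x''+\epsilon(x^2-1)x'+x=\varphi$$
is strongly minimal. If $x_1,\dots,x_k\notin K^{alg}$ are solutions of equations of this form, and $x_i\neq\pm x_j$ for $i\neq j$, then $x_1,x_1',\dots,x_k,x_k'$ are algebraically independent over $K$.
\end{corD}

Theorem A fails at resonance and Theorem C fails in small degrees. We do not classify what happens in those cases, beyond Theorem B and a partial result which covers the periodically forced Duffing equation (Section \ref{rest}).

\subsection{Organization of the paper}
Section \ref{prelim} fixes notation and records the results we quote. Theorems A, B and C are proved in Sections \ref{sm}, \ref{aut} and \ref{rel} respectively. Section \ref{rest} concerns resonant equations and equations of small degree.

\section{Preliminaries}\label{prelim}

We work in a sufficiently saturated differentially closed field $\U$ of characteristic zero. The field $K$ is a small differential subfield, and $\C$ is a small field of constants. For background see \cite{Ma} and \cite[\S2]{FJMN}. We write $k\pui t$ for the field of Puiseux series over $k$. For a rational function or series $r$ in $x$, we write $r_x$ for its derivative in $x$, and $r^\partial$ for the result of differentiating its coefficients. Equation \eqref{E} defines the derivation
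$$D=\partial+y\,\partial_x-(fy+g)\,\partial_y$$
of $\U(x,y)$. A solution $x$ is \emph{generic over $K$} if $x$ and $y=x'$ are algebraically independent over $K$. In that case $K\gen x$ is the field $K(x,y)$ with the derivation $D$.

An \emph{invariant curve} is a monic irreducible $P\in\U(x)[y]$ which divides $DP$. Since $P$ is monic, $DP=\kappa P$ with $\kappa\in\U(x)$.

\begin{lem}\label{finite}
If \eqref{E} has finitely many invariant curves, then it is minimal, and the solutions lying on none of them form a strongly minimal set.
\end{lem}

\begin{proof}
Automorphisms over $K$ permute the curves, so they are defined over $K^{alg}$ and contain no generic solution. Let $K'\supseteq K$ be algebraically closed. If a solution $x$ has transcendence degree one over $K'$, the minimal polynomial of $x'$ over $K'(x)$ is an invariant curve. Hence a solution lying on no invariant curve is either in $K'$ or generic over $K'$, and the latter all have the same type. Both claims follow by compactness.
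\end{proof}

\begin{lem}\label{mono}
Let $v$ be a discrete valuation of residue characteristic zero on a differential field $L$, with $v(a')\geq v(a)-\gamma$ for all $a\in L$. Then every extension of $v$ to $L^{alg}$ satisfies the same inequality.
\end{lem}

\begin{proof}
After completion, a finite extension is an unramified extension followed by the adjunction of a root of a uniformizer. In each case it suffices to check the inequality on a generator of the valuation ring, where it follows by differentiating the minimal polynomial.
\end{proof}

We apply this to the places of $K(x,y)$ over $K(x)$, with value group $\Z$. The hypothesis holds with $\gamma=1$ at all of them, including $y=\infty$. It holds with $\gamma=0$ at invariant curves.

The next three facts are used only in Section \ref{aut}.

\begin{fact}[{\cite[Introduction]{EJ}}]\label{EJ}
The generic type of a rational vector field on affine space over $\C$ is nonorthogonal to the constants if and only if some nonconstant rational function $u$ satisfies $u'=\gamma u$ or $u'=\gamma$ with $\gamma\in\C$.
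\end{fact}

\begin{fact}\label{factor}
Suppose that $\C\gen a$ has transcendence degree two, and that the type of $a$ over $\C$ is orthogonal to the constants and not minimal. Then $\C\gen a^{alg}$ contains a differential subfield of transcendence degree one over $\C$.
\end{fact}

This is standard. By semiminimal analysis \cite[Lemma 2.5.1]{Pi} and the Zilber dichotomy \cite{PZ}, some tuple from $\C\gen a$ has a nonalgebraic one-based type. If it has order one we are done. Otherwise the type of $a$ is one-based, and we take the canonical base of a nonalgebraic forking extension.

\begin{fact}[{\cite{HI}, \cite[Theorem 2.1 and \S3]{NPT}}]\label{HI}
An autonomous equation of order one which is orthogonal to the constants maps onto a vector field on a complex curve whose distinct nonconstant solutions are algebraically independent over $\C$.
\end{fact}

\section{Strong minimality}\label{sm}

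Invariant curves of autonomous polynomial Li\'enard equations were studied by Odani \cite{Od}, \.Zo\l\k{a}dek \cite{Zo} and Demina \cite{De18,De21}. Demina factors such curves into Puiseux series at infinity, and the three types below are hers. For constant polynomial coefficients, Lemma \ref{branches} is contained in her work, as is the bound of two curves in types A and B \cite[\S4]{De21}. She also considers time-dependent invariants \cite{De18b}. Puiseux series over an arbitrary differential field are the tool of \cite[Theorem 3.1]{FJMN}, following Nishioka. What we add is a global argument, based on the resultant and on the mean and variance of the roots.

\subsection{Roots of invariant curves}
Assume that \eqref{E} is superlinear. For $a\in\U\cup\{\infty\}$ let $\deg_a$ be the pole order at $a$, extended to Puiseux series. For finite $a$, the substitution $x\mapsto x+a$ replaces $f,g$ by $f(x+a)$ and $g(x+a)+a'f(x+a)+a''$, and shifts $y$ by $a'$. In local statements we may therefore assume $a\in\{0,\infty\}$. Put
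$$\mu=\mu_a=\max\big(\deg_a(xf),\ \tfrac12\deg_a(xg)\big).$$
The point $a$ is singular exactly when $\mu>0$, and $\mu_\infty=M+1>1$. At a singular point let $N=\mu$ if $a=\infty$, and $N=-\mu$ if $a=0$. Let $\alpha$ be the coefficient of $x^N$ in $xf$, let $\beta$ be the coefficient of $x^{2N}$ in $xg$, and put
$$\chi(c)=Nc^2+\alpha c+\beta .$$
If $c$ is a root of $\chi$, we write $c^*$ for the other root.

\begin{defn}\label{types}
A singular point has \emph{type A} if $\beta=0$, \emph{type C} if $\alpha=0$, and \emph{type B} otherwise. It is \emph{resonant} if it has type B and $c^*/c\in\Q$.
\end{defn}

By a \emph{root at $a$} we mean a Puiseux series at $a$ which is a root of an invariant curve.

\begin{lem}\label{branches}
If $a$ is not singular, every root $\phi$ at $a$ has $\deg_a\phi\leq0$. If $a$ is singular, every root has the form $\phi=cx^N+(\text{terms of degree}<\mu)$ with $\chi(c)=0$. If two distinct roots $\phi,\psi$ have the same $c$, then $c\neq0$ and
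$$\deg_a(\phi-\psi)=\mu\,c^*/c .$$
\end{lem}

\begin{proof}
An invariant curve has simple roots, so $y-\phi$ divides $D(y-\phi)$. This means that
\begin{equation}\label{branch}
x\phi^\partial+\phi\cdot x\phi_x+xf\phi+xg=0 .
\end{equation}
If $\deg_a\phi>\max(0,\mu)$, the second term has larger degree than all the others, which is impossible. At a singular point $\deg_ax<\mu$, so the terms of degree $2\mu$ give $\chi(c)=0$.

Subtracting the equations for $\phi$ and $\psi$, and putting $\Delta=\phi-\psi$, gives
$$x\Delta^\partial/\Delta+\phi\cdot x\Delta_x/\Delta+x\psi_x+xf=0 .$$
Let $x^e$ be the leading monomial of $\Delta$. The coefficient of $x^N$ is $ce+Nc+\alpha=ce-Nc^*$, so $ce=Nc^*$. As $c$ and $c^*$ are not both zero, the claim follows.
\end{proof}

So at a point of type A there is at most one root with $c=0$, and the other roots differ from each other in degree $0$. At a point of type C we have $c^*=-c$. Two roots then differ in degree $-\mu$ if they have the same $c$, and in degree $\mu$ otherwise.

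\subsection{Proof of Theorem A}
If (1) holds, then $K(u)$ is a differential field over which a generic solution has transcendence degree one, so \eqref{E} is not minimal. By Lemma \ref{finite} it remains to prove (1) when there are more than $2s$ invariant curves.

At a nonresonant point of type B there are at most two roots, hence at most two curves. So all the singular points have type A or C. Say there are $s_A$ of the first kind and $s_C$ of the second. Call a curve \emph{free} if it has no root with $c=0$ at any point of type A. At most $s_A$ curves are not free. As $2s-s_A\geq\max(2s_C,1)$, there are more than $\max(2s_C,1)$ free curves.

At each point $a$ of type C choose a root $c_a$ of $\chi$. Let $e_a(P)$ be the number of roots of $P$ with leading coefficient $c_a$, minus the number with leading coefficient $-c_a$. Call a free curve \emph{balanced} if all the $e_a(P)$ vanish.

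Let $P\neq Q$ be free. Their resultant in $y$ is a nonzero element of $\U(x)$, so its degrees at all points sum to zero. By Lemma \ref{branches} the degree is at most $0$ at nonsingular points, is $0$ at points of type A, and is $-\mu_ae_a(P)e_a(Q)$ at points of type C. Hence
$$\sum_a\mu_a\,e_a(P)\,e_a(Q)\leq0 .$$
A Euclidean space of dimension $s_C$ contains at most $2s_C$ nonzero vectors with pairwise nonpositive inner products. So there is a balanced curve $P$, and there is another free curve.

Let $\phi_1,\dots,\phi_d$ be the roots of $P$. Their mean and variance
$$\sigma=\frac1d\sum\phi_i,\qquad \rho=\frac1d\sum(\phi_i-\sigma)^2$$
lie in $\U(x)$. Put $u=y-\sigma$ if $s_C=0$, and $u=(y-\sigma)^2-\rho$ otherwise. We claim that
$$\deg_au(x,\psi)\leq0$$
for every point $a$ and every root $\psi$ at $a$ of a free curve. Away from the points of type C this is clear, since $\psi-\phi_i$ and $\phi_i-\phi_j$ have degree at most $0$. At a point of type C, let $\phi_+$ and $\phi_-$ be the means of the roots of $P$ with leading coefficient $c_a$ and $-c_a$. These two groups have the same size, so
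$$u=(y-\phi_+)(y-\phi_-)+(\text{a series of degree}\leq-2\mu_a).$$
One of $\psi-\phi_\pm$ has degree $\mu_a$ and the other has degree at most $-\mu_a$. This proves the claim.

Let $Q$ be any free curve. By the claim, the characteristic polynomial of $u$ modulo $Q$ has coefficients without poles. They lie in $\U$, so $Q$ divides $u-c_Q$ for some $c_Q\in\U$. Since $d\geq2$ when $s_C>0$, we get $P=u-c_P$. In particular
$$Du-c_P'=\kappa\,(u-c_P),\qquad\kappa\in\U(x).$$
Now take a free curve $Q\neq P$. Then $c_Q\neq c_P$, and $Du\equiv c_Q'$ modulo $Q$. Therefore $c_Q'-c_P'=\kappa(c_Q-c_P)$, and $\kappa\in\U$. So $Du=\lambda u+\nu$ with $\lambda,\nu\in\U$.

It remains to descend to $K$. Every conjugate of $P$ over $K$ is free and balanced, so it has the form $u-c$ with $c\in\U$. Hence $P-P(x_0,0)$, where $x_0\in\Q$ is not a pole, is fixed by all automorphisms over $K$. It lies in $K(x)[y]$, and we replace $u$ by it. Then $\lambda,\nu\in K$. \qed

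\subsection{Polynomial equations}
Let $f,g\in K[x]$. In the proof above, $\sigma$ and $\rho$ are then polynomials. So a nonminimal equation with $\infty$ of type A has $u=y+q$ with $q\in K[x]$, which means that
\begin{equation}\label{lin}
f=q_x-\lambda,\qquad g=q^\partial-\lambda q-\nu .
\end{equation}
In type C we have $u=(y+q)^2+r$ with $q,r\in K[x]$ and $\deg r=n+1$. Expanding $Du=\lambda u+\nu$ in powers of $y+q$ gives
\begin{equation}\label{quad}
\lambda=2(q_x-f),\qquad r_x=2g+\lambda q-2q^\partial,\qquad r^\partial-qr_x=\lambda r+\nu .
\end{equation}
The last equation forces $q=q_1x+q_0$, and then the first forces $f\in K$.

\begin{cor}\label{list}
Let $f,g\in\C[x]$, and suppose that $\infty$ is not resonant. Then \eqref{E} fails to be minimal exactly in the following cases.
\begin{enumerate}
\item $f=0$, or $g$ is constant.
\item $f=\lambda+g_x/\lambda$ for some $\lambda\in\C^*$.
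\item $f=(n+3)\lambda$ and $g=2(n+1)\lambda^2(x-b)+c(x-b)^n$ for some $\lambda,b,c\in\C$.
\end{enumerate}
In every other case, removing at most two invariant curves leaves a strongly minimal set.
\end{cor}

\begin{proof}
Linear equations fall under (1) or (2). The solutions of \eqref{lin} are those with $g$ constant and those in (2). In \eqref{quad}, if $\lambda=0$ then $qr_x$ is constant, so $q=0$ and $f=0$. If $\lambda\neq0$ we may assume $\nu=0$. Then $q=-\lambda(x-b)/(n+1)$ and $r$ is a multiple of $(x-b)^{n+1}$. After rescaling $\lambda$ this is (3). Conversely, each listed case gives a solution of \eqref{lin} or \eqref{quad}.
\end{proof}

These integrable families are classical; (3) includes the special wave speed of Ablowitz and Zeppetella \cite{AZ}. The content of the corollary is that there are no others.

\begin{exam}\label{newton}
Consider $x''+g(x)=0$, where $g\in K[x]$ has degree $n\geq2$ and the coefficients of $x^n$ and $x^{n-1}$ are constants. In \eqref{quad} we have $\lambda=2q_1$. The coefficient of $x^{n+1}$ in the last equation gives $\lambda=-(n+1)q_1$, so $q_1=\lambda=0$. The coefficient of $x^n$ gives $q_0=0$, and then $g^\partial=0$. So the equation is minimal if and only if some coefficient of $g$ is not constant. This includes $x''=6x^2+t$ and $x''=2x^3+tx+\alpha$.
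\end{exam}

\begin{exam}\label{vdp}
The van der Pol equation of Corollary D has no invariant curve at all. Indeed, $\infty$ has type A. By \eqref{branch}, a root with $c=0$ begins with $-1/(\epsilon x)$. Any other root is $-F+w$, where $F=\epsilon(x^3/3-x)$, $\deg w<3$ and
$$w^\partial+(w-F)w_x+x-\varphi=0 .$$
This forces $w=w_0-3/(\epsilon x)+\cdots$ with $w_0\in\U$. So the coefficient of $1/x$ in a nonempty sum of roots is never zero. But the sum of the roots of an invariant curve is a polynomial. By Lemma \ref{finite} the equation is strongly minimal. For $\varphi=0$, the absence of invariant curves over $\C$ is due to Odani \cite{Od}.
\end{exam}

\section{Solutions and integrability in the autonomous case}\label{aut}

An autonomous equation of order two can be orthogonal to the constants without being minimal. A product of two equations of order one is an example. Theorem B says that this never happens for Li\'enard equations.

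\begin{proof}[Proof of Theorem B]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate, since the order is two. Fact \ref{EJ} gives $(3)\Leftrightarrow(4)$.

Assume (2). There is no rational first integral, so by the theorem of Darboux and Jouanolou \cite{Jo} only finitely many invariant curves are defined over $\C$. Any other invariant curve would carry a solution which is generic over $\C$ and has transcendence degree one over an extension. So Lemma \ref{finite} gives (1).

Finally, assume that (3) holds and (2) fails. Let $L=\C(x,y)$. By Facts \ref{factor} and \ref{HI} there is a vector field on a projective curve $C$ with a nonconstant solution $u\in C(L^{alg})$, such that the conjugates of $u$ over $L$ are algebraically independent. There are at most two conjugates. So $C$ or its symmetric square is dominated by the plane, and $C=\mathbb P^1$. The vector field has a pole, since a Riccati equation is not orthogonal to the constants. Moving the pole to infinity, we have $u'=h(u)$ with $h\in\C(u)$ and $e=\deg h\geq3$.

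The element $u$ is transcendental over $\C(x)$, since otherwise $u'=u_xy$ would not be. So $u$ has a pole at some place $v$ of $L(u)$ over $\C(x)$. Normalize so that $v(L^*)=\Z$. Lemma \ref{mono} gives $e\,v(u)\geq v(u)-1$, while $v(u)\in\frac12\Z$. Hence $e=3$ and $v(u)=-\frac12$. The place is ramified, so $u$ has two conjugates $u_1,u_2$, both of value $-\frac12$. After translating $u$, assume that $h(u)=\alpha u^3+O(u)$ at infinity.

Put $\sigma=u_1+u_2$ and $\pi=u_1u_2$. By what we have just shown, $\sigma\in L$ has value at least $-\frac12$ at every place over $\C(x)$. So $\sigma\in\C(x)$, and $\sigma\neq0$ by independence. At the place $v$ we have $v(\pi)=-1$ and
$$\sigma'=-3\alpha\sigma\pi+(\text{terms of value}>-1),\qquad
\pi'=-2\alpha\pi^2+(\text{terms of value}>-2).$$
Thus $\sigma'=\sigma_xy$ has a pole at $v$, and so $v$ lies over $y=\infty$. Write $\pi=p(x)y+\cdots$ with $p\neq0$. The leading coefficients give
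$$\sigma_x=-3\alpha p\sigma,\qquad p_x=-2\alpha p^2 .$$
Hence $p=1/(2\alpha(x-b))$ for some $b\in\C$, and $\sigma$ is a nonzero multiple of $(x-b)^{-3/2}$. This contradicts $\sigma\in\C(x)$.
\end{proof}

The next corollary extends the residue criterion of \cite{FJMN} to arbitrary $g$, at the price of a slightly stronger condition on $f$.

\begin{cor}\label{residues}
Let $f\in\C(x)$. Suppose that $af$ has no rational antiderivative for any nonzero polynomial $a$ of degree at most one. Then \eqref{E} is minimal for every $g\in\C(x)$.
\end{cor}

\begin{proof}
Suppose that $u\notin\C$ and $u'=\lambda u+\nu$. Expand $u=a(x)y^k+b(x)y^{k-1}+\cdots$ at $y=\infty$, with $a\neq0$. Then
$$u'=a_xy^{k+1}+(b_x-kfa)y^k+\cdots .$$
If $k=0$ then $a$ is constant, and we subtract it from $u$. So assume $k\neq0$. The coefficient of $y^{k+1}$ shows that $a_x$ is $0$ or $\nu$. The coefficient of $y^k$ gives $kaf=b_x-\lambda a$, which has a rational antiderivative.
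\end{proof}

The factor $a$ cannot be omitted. For $f=g=1/x$, the function $u=x/(y+1)$ satisfies $u'=1$.

\section{Algebraic relations between solutions}\label{rel}

In \cite{FJMN} the relations are found by means of a rational invariant volume form. A general Li\'enard equation has none, and we work at infinity instead. The main step is the following statement, which does not assume minimality.

\begin{thm}\label{affine}
Let $K$ be algebraically closed. Let $x$ and $\tilde x$ be generic solutions of two admissible equations over $K$, with $K\gen x^{alg}=K\gen{\tilde x}^{alg}$. Then $\tilde x=ax+b$ with $a,b\in K$.
\end{thm}

We show first that $\tilde x$ and $ax$ have the same leading term at infinity. We then show that $\tilde x$ has no poles on the finite part of the plane, and finally that there is no correction term. Weighted leading terms go back to the work of Kolchin, Nishioka and Umemura on the first Painlev\'e equation; see also \cite{Ni04,NP} for relations between its solutions. The angles used below belong to the affine structures of Guillot and Rebelo \cite{GR}. The movable branch points of Lemma \ref{poles} are studied in \cite{FH}.

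Until the end of Subsection \ref{corr} we keep the hypotheses of Theorem \ref{affine}. Put $L=K(x,y)$ and $\Omega=L^{alg}$. Objects attached to the second equation carry a tilde. The type of an equation is the type of $\infty$. Admissibility excludes type A with $m=1$, and type C with $n\in\{2,3,5\}$. Let $J\in\Omega^*$ be the Jacobian determinant of $(\tilde x,\tilde y)$ with respect to $(x,y)$. The divergence of $D$ is $-f$, so
\begin{equation}\label{liouville}
J'/J=f(x)-\tilde f(\tilde x).
\end{equation}

\subsection{The leading equation}
Let $\alpha$, $\beta$ and $\chi(z)=(M+1)z^2+\alpha z+\beta$ be the data at $\infty$, and let $c_1\neq c_2$ be the roots of $\chi$. On $K(X,Y)^{alg}$ consider the $K$-linear derivations
$$\delta=Y\partial_X-(\alpha X^MY+\beta X^{2M+1})\partial_Y,\qquad
\mathcal E=X\partial_X+(M+1)Y\partial_Y .$$
They satisfy $[\mathcal E,\delta]=M\delta$. Fix compatible roots of $X$, and put $z=Y/X^{M+1}$ and $k=K(z)^{alg}$. Then $\delta X=zX^{M+1}$ and $\delta z=-\chi(z)X^M$. The elements of $kX^e$, for $e\in\Q$, are called \emph{homogeneous of weight $e$}.

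A homogeneous element $T$ is a \emph{first integral} if $\delta T=0$, and a \emph{time function} if $\delta T=1$. First integrals of weight zero lie in $K$. The polynomial $\Theta=X^{2M+2}\chi(z)$ satisfies $\delta\Theta=-\alpha X^M\Theta$. In type A put $H=Y+\alpha X^{M+1}/(M+1)$, and in type C put $H=\Theta$. In these two types the first integrals are the $cH^\rho$ with $c\in K$ and $\rho\in\Q$.

Let $\lambda\neq0$ be homogeneous of weight $M$. Define two $1$-forms on $k$ by
$$\omega_\lambda=\frac{\lambda\,du}{\delta u}\quad(\text{for any }u\in k\setminus K),\qquad
\theta_\lambda=\frac{\delta\lambda}{\lambda^2}\,\omega_\lambda .$$
For $u\in k^*$ we have $\omega_{u\lambda}=u\omega_\lambda$ and $\theta_{u\lambda}=\theta_\lambda+du/u$. Let $Z$ be a smooth projective curve whose function field is a sufficiently large subfield of $k$. The \emph{angle} at $p\in Z$ is
$$1+\ord_p\omega_\lambda-\Res_p\theta_\lambda .$$
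It does not depend on $\lambda$, and under a covering it is multiplied by the ramification index. For $\lambda=X^M$,
\begin{equation}\label{forms}
\omega_\lambda=-dz/\chi(z),\qquad\theta_\lambda=Mz\,\omega_\lambda .
\end{equation}
So on the $z$-line the angle is $1/(M+1)$ at $\infty$, it is
$$A_i=\frac{Mc_i}{\chi_z(c_i)}=\frac M{M+1}\cdot\frac{c_i}{c_i-c_i^*}$$
at $c_i$, and it is $1$ elsewhere. The $A_i$ are irrational in type B, and are rational numbers in $[0,1)$ in types A and C. Note that no angle is a negative rational number, and that every $\theta_\lambda$ has only simple poles.

In types A and C, let $h$ be a nonzero first integral of weight one, and put $U=X/h$. After scaling $h$, the form $\omega_{h^M}$ is a constant multiple of
\begin{equation}\label{omega}
\omega=\frac{dU}{1-U^{m+1}}\quad(\text{type A}),\qquad
\omega=\frac{dU}{\sqrt{1-U^{n+1}}}\quad(\text{type C}).
\end{equation}

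\begin{lem}\label{leading}
\begin{enumerate}
\item[(a)] There is no time function.
\item[(b)] In type B, every first integral lies in $K$.
\item[(c)] No homogeneous $w\neq0$ satisfies $\delta w=\phi w$ with $\phi$ a nonzero first integral.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A time function is $\tau X^{-M}$, where $\tau\in k$ and $\chi\tau_z+Mz\tau=-1$. Taking a trace, we may assume $\tau\in K(z)$. A pole of $\tau$ must be at some $c_i$ and have order $A_i$, which is impossible. If $\tau$ is a polynomial of degree $j$, the left side has degree $j+1$, which is also impossible.

(b) Otherwise there is a nonzero first integral $\lambda$ of weight $M$. Then $\theta_\lambda=0$, so all angles are integers.

(c) Such a $\phi$ has weight $M$, so the type is A or C. Dividing $w$ by a power of $h$, we may assume $w\in k$. Then $dw/w$ is a nonzero multiple of $\omega$. In type C the form $\omega$ has no poles. In type A its residues on the $U$-line are proportional to the $(m+1)$-th roots of unity, whose ratios are not all rational because $m\geq2$. Both contradict the form of $dw/w$.
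\end{proof}

\subsection{Leading terms of solutions}
Give $L$ the weighted degree with $\wt x=1$ and $\wt y=M+1$. Each extension of $\wt$ to $\Omega$ comes from an embedding of $\Omega$ in $k\pui{1/X}$ with $x\mapsto X$ and $y\mapsto Y$. Fix one, and write $\bar a$ for the leading term of $a\in\Omega^*$. In these coordinates the derivation is
$$\partial+zX^{M+1}\partial_X+z'\partial_z,\qquad z'=-\chi(z)X^M+\cdots .$$
As $M>0$, we have $\wt a'\leq\wt a+M$, and the term of weight $\wt a+M$ in $a'$ is $\delta\bar a$.

\begin{prop}\label{lead}
We have $\tilde M=M$, and $\bar{\tilde x}=aX$ for some $a\in K^*$.
\end{prop}

\begin{proof}
\emph{Step 1: $\bar{\tilde x}$ solves the leading equation of the second equation.}
On $K(\tilde x)$, the function $\wt$ is either trivial or a positive multiple of $\deg_b$ for a point $b$. Put $\xi=\tilde x-b$ if there is such a finite $b$, and $\xi=\tilde x$ otherwise. Then $\xi$ solves a Li\'enard equation with coefficients $f_1=\tilde f(\tilde x)$ and $g_1$. Its logarithmic derivative $\ell=\xi'/\xi$ satisfies
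\begin{equation}\label{ell}
\ell'+\ell^2+f_1\ell+g_1/\xi=0 .
\end{equation}
Put $\gamma=\max\big(0,\wt\ell,\wt f_1,\frac12\wt(g_1/\xi)\big)$. We have $\wt\ell\leq M$, and $\wt f_1\leq M$ by \eqref{liouville}. So $\gamma\leq M$ by \eqref{ell}.

We claim that $\gamma=M$. The operators $\partial$ and $\xi\partial_\xi$ do not increase $\wt$ on $K(\xi)$, and for $r\in K(\xi)$
$$(r\ell^i)'=r^\partial\ell^i+\xi r_\xi\ell^{i+1}-ir\ell^{i-1}(\ell^2+f_1\ell+g_1/\xi).$$
By induction, each nonzero $p\in K(\xi)[\ell]$ satisfies $\wt p^{(j)}\leq C_p+j\gamma$ for all $j$, with $C_p$ independent of $j$. If $\gamma<M$, it follows that $\delta^j\bar p=0$ for some $j$. Take the least such $j$. If $j\geq2$, then $\delta^{j-2}\bar p/\delta^{j-1}\bar p$ is a time function. So $\delta\bar p=0$ for all $p$. But $X$ is algebraic over the field generated by the $\bar p$, and $\delta X\neq0$. This proves the claim.

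Let $\lambda,\phi,\psi$ be the terms of weights $M,M,2M$ in $\ell,f_1,g_1/\xi$. They are not all zero, and
$$\delta\bar\xi=\lambda\bar\xi,\qquad\delta\lambda+\lambda^2+\phi\lambda+\psi=0 .$$
If $\phi=\psi=0$, then $1/\lambda$ is a time function. Hence $\wt\xi\neq0$. With $N=M/\wt\xi$ we have
$$\phi=\alpha_1\bar\xi^N,\qquad\psi=\beta_1\bar\xi^{2N},$$
where $\alpha_1,\beta_1\in K$ are not both zero, $2N\in\Z$, and $\alpha_1=0$ unless $N\in\Z$.

Put $\tilde z=\lambda/\bar\xi^N\in k$. If $\tilde z=0$, then $\psi=0$ and $\phi$ is a nonzero first integral. By \eqref{liouville}, $w=\bar J\Theta$ then satisfies $\delta w=-\phi w$, contrary to Lemma \ref{leading}(c). If $\tilde z\in K^*$, a multiple of $\bar\xi^{-N}$ is a time function. So $\tilde z\notin K$. As in \eqref{forms},
$$\omega_{\bar\xi^N}=\frac{-d\tilde z}{(N+1)\tilde z^2+\alpha_1\tilde z+\beta_1},\qquad
\theta_{\bar\xi^N}=N\tilde z\,\omega_{\bar\xi^N}.$$
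If $N<-1$, the angles over $\tilde z=\infty$ are negative rational numbers. If $N=-1$, then $\theta_{\bar\xi^N}$ has a multiple pole there. If $N=-\frac12$, then $\delta^2\bar\xi=-\beta_1\neq0$, which gives a time function. All three are impossible, so $N>0$. Thus $\xi=\tilde x$, and $(N,\alpha_1,\beta_1)=(\tilde M,\tilde\alpha,\tilde\beta)$. In particular the angles on $Z$ can be computed from either equation.

\emph{Step 2: type B.}
If one equation has type B then so does the other, because irrational angles occur. Put $W=(z-c_1)/(z-c_2)$. Since $A_1+A_2\in\Q$, the angle at $p\in Z$ is congruent to $A_1\ord_pW$ modulo $\Q$. It is likewise congruent to $\tilde A_1\ord_p\tilde W$. So the divisors of $W$ and $\tilde W$ are proportional, and so are $dW/W$ and $d\tilde W/\tilde W$.

By \eqref{forms} this says that $\bar{\tilde x}^{\tilde M}/X^M\in K$. Applying $\delta$, we see that $\tilde z$ is a constant multiple of $z$. The angles over $z=\infty$ now give $\tilde M=M$, and the proposition follows.

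\emph{Step 3: types A and C.}
Define $\tilde h,\tilde U,\tilde\omega$ from $\bar{\tilde x}$ as in \eqref{omega}. The first integrals $h^M$ and $\tilde h^{\tilde M}$ have the same weight, so they are proportional. Hence $\tilde\omega$ is a constant multiple of $\omega$. As $\omega$ has poles only in type A, the two types agree. The curves and forms are defined over a finitely generated field, so we may regard them as defined over $\C$.

In type A let $d=m+1$, and let $C$ be the $U$-line with the $d$-th roots of unity removed. In type C let $d=n+1$, and let $C$ be the affine curve $V^2=1-U^d$. The forms $U^{j-1}\omega$, for $1\leq j<d$, give a basis of $H^1(C,\C)$. They are eigenvectors of $U\mapsto\zeta U$ with the distinct eigenvalues $\zeta^j$, where $\zeta=e^{2\pi i/d}$.

An automorphism $\sigma$ of $\C$ acts on cohomology through the coefficients, and commutes with pullbacks. If $\sigma(\zeta)=\zeta^j$, then $\sigma[\omega]$ is therefore a nonzero multiple of $[U^{j-1}\omega]$. By admissibility we can choose $\sigma$ with $j>1$, and in type C also with $j<d/2$. Let $\tilde j$ be the exponent attached to the same $\sigma$ for $\tilde C$. On a Zariski open subset of $Z$ we obtain
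$$[\tilde U^{\tilde j-1}\tilde\omega]=c\,[U^{j-1}\omega],\qquad c\neq0 .$$

In type A both forms have at most simple poles on $Z$. In type C the form on the right is holomorphic on $Z$, because $j<d/2$. If $\tilde j>\tilde d/2$, the class on the left would be the complex conjugate of a holomorphic class, contradicting the Hodge decomposition of $H^1(Z,\C)$. As $\tilde j$ is prime to $\tilde d>2$, we get $\tilde j<\tilde d/2$, and the form on the left is holomorphic too. A form with at most simple poles is determined by its class. So the two forms are equal, and
\begin{equation}\label{power}
\tilde U=c\,U^\rho\quad\text{for some }c\in K^*\text{ and some rational }\rho>0 .
\end{equation}

At a zero $p$ of $U$ we have $\ord_pU=1+\ord_p\omega=1+\ord_p\tilde\omega=\ord_p\tilde U$. So $\rho=1$. Now \eqref{omega} gives $\tilde M=M$. Hence $\tilde h$ is a multiple of $h$, and $\bar{\tilde x}$ is a multiple of $X$.
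\end{proof}

\subsection{Movable singularities}

\begin{lem}\label{poles}
The element $x$ is integral over $K(\tilde x)[\tilde y]$. By symmetry, $\tilde x$ is integral over $K(x)[y]$.
\end{lem}

\begin{proof}
Suppose not. Then there is an irreducible $\pi\in K(\tilde x)[\tilde y]$, and an extension $v$ of the $\pi$-adic valuation to $\Omega$, with $v(x)<0$. By Lemma \ref{mono} we have $v(a'/a)\geq-\gamma$ on $\Omega^*$, where $\gamma=0$ if $\pi$ is invariant and $\gamma=1$ otherwise. Then \eqref{liouville} gives $v(f(x))\geq-\gamma$, and \eqref{E} gives $v(g(x)/x)\geq-2\gamma$. So $Mv(x)\geq-\gamma$. In particular $\pi$ is not invariant.

Let $k_1$ be the algebraic closure of the residue field of $\pi$. The Taylor map
$$p\mapsto\sum_{j\geq0}(p^{(j)}\bmod\pi)\,t^j/j!$$
sends $\pi$ to a series of order one. So it is a differential embedding of $K(\tilde x)[\tilde y]$ in $(k_1[[t]],d/dt)$, and it extends to an embedding of $\Omega$ in $k_1\pui t$ inducing $v$. It maps $K$ into $K[[t]]$. It does not map $\Omega$ into $K\pui t$, because $k_1\neq K$. As $K\pui t$ is algebraically closed, some coefficient of the series $x$ lies outside $K$.

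Since $x''/x$ has order $-2$, equation \eqref{E} forces $v(x)=-1/M$. Write
$$x=x_0t^{-1/M}(1+\Phi),\qquad v(\Phi)>0 .$$
The leading terms of \eqref{E} show that $c=-1/(Mx_0^M)$ is a root of $\chi$, so $x_0\in K$. Put $\vartheta=t\,d/dt$ and $\tau=t^{1/(2M)}$. The remaining terms give
$$(\vartheta+1)(\vartheta-r)\Phi=R(\tau,\Phi,\vartheta\Phi),\qquad r=\frac{M+1}M\Big(1-\frac{c^*}c\Big).$$
Here $R$ is a power series over $K$, each term of which is divisible by $\tau$ or has degree at least two in the last two variables. The number $r$ is $1+1/m$ in type A, irrational in type B, and $2+4/(n-1)$ in type C. By admissibility, $r\notin\Z$.

The coefficients of $\Phi$ are determined recursively, except for the coefficient $b$ of $t^r$. So $r$ is rational and $b$ is transcendental over $K$. Put $w=bt^r$. The recursion shows that
$$\Phi=\Psi(\tau,w),\qquad\Psi\in K[[\tau,w]],\qquad\Psi(0,w)=w+O(w^2).$$
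Since $b$ is transcendental, the ring $K[[\tau,w]]$ embeds in $k_1\pui t$.

Choose a homomorphism $\varrho:\Q\to K^*$ with kernel $\Z$. Let $\iota$ be the automorphism $t^e\mapsto\varrho(e)t^e$ of $k_1\pui t$. It commutes with $d/dt$ and fixes $K\gen{\tilde x}$, so it preserves $\Omega$. Thus $x^\iota\in\Omega$ is another generic solution of \eqref{E}.

The field $K\gen{x,x^\iota}$ lies in the fraction field of $K[[\tau,w]]$. On that field consider $-\frac12\ord_\tau$, where $w$ is an independent variable. It vanishes on the image of $K^*$, and takes the values $1$ and $M+1$ on $x$ and $y$. The residue of $y^2/x^{2M+2}$ is
$$c^2\big(1-2M(r+1)w+\cdots\big),$$
which is not in $K$. So $-\frac12\ord_\tau$ restricts to $\wt$ on $L$. Extend it to $\Omega$, and apply Proposition \ref{lead} to $x$ and $x^\iota$. It says that the residue of $x^\iota/x$ lies in $K$. But this residue is
$$\varrho(-1/M)\big(1+(\varrho(r)-1)w+\cdots\big),$$
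and $\varrho(r)\neq1$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{affine}}\label{corr}
Fix an extension of $\wt$ to $\Omega$, and let $\tilde x_1,\dots,\tilde x_d$ be the conjugates of $\tilde x$ over $L$. By Proposition \ref{lead} we can write
$$\tilde x_j=p_j+\eta_j,\qquad p_j=a_jx+b_j,\quad a_j\in K^*,\ b_j\in K,\quad\wt\eta_j<1 .$$
Choose $b_j$ so that either $\eta_j=0$ or $\bar\eta_j\notin K$. Suppose that some $\eta_j$ is nonzero. Take $j$ for which $e=\wt\eta_j$ is largest, and write $p,\eta$ for $p_j,\eta_j$.

We claim that $\bar\eta$ is integral over $B=K[X^{\pm1},Y]$. By Lemma \ref{poles}, the polynomial $\prod_i\big(T-(\tilde x_i-p)\big)$ has coefficients in $K(x)[y]$. Give $T$ the weight $e$ and take the leading form, which has coefficients in $B$. If $\wt(\tilde x_i-p)>e$, then the $i$-th factor has the same leading term as $p-p_i$, and this is a unit of $B$. The other factors have monic leading forms, and one of these is $T-\bar\eta$. This proves the claim.

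Substitute $p+\eta$ in the second equation. The expression $p''+\tilde f(p)p'+\tilde g(p)$ lies in $K(x)+K(x)y$. The terms involving $\eta$ have weight at most $e+2M$, and since $e<1$ only the linear ones can reach this weight. Moreover $a_jX$ solves the leading equation of the second equation. The terms of weight $e+2M$ therefore give
\begin{equation}\label{var}
\mathcal L\bar\eta\in K[X^{\pm1}]+K[X^{\pm1}]Y,
\end{equation}
where
$$\mathcal L=\delta^2+\alpha X^M\delta+\big(M\alpha X^{M-1}Y+(2M+1)\beta X^{2M}\big).$$
Let $\eta_0\in B$ be the average of the conjugates of $\bar\eta$ over $K(X,Y)$, and put $\eta_*=\bar\eta-\eta_0$. Then $\eta_*$ is homogeneous of weight $e$, integral over $B$, and killed by $\mathcal L$.

We show that $\eta_*=0$. The equation $\mathcal L\eta_*=0$ says that the derivation $\eta_*\partial_X+(\delta\eta_*)\partial_Y$ commutes with $\delta$. The derivations $\mathcal E$ and $\delta$ are independent, since $\Theta\neq0$. So we can write this derivation as $s\mathcal E+\kappa\delta$ with $s,\kappa$ homogeneous. Commutation gives $\delta s=0$ and $\delta\kappa=Ms$. If $s\neq0$, then $\kappa/(Ms)$ is a time function. So $s=0$, and $\eta_*=\kappa Y$ with $\kappa$ a first integral of weight $e-M-1<0$. In type B this gives $\kappa=0$. In types A and C it gives $\eta_*=cYH^{-\rho}$ with $\rho>0$. This is integral over $B$ only if $c=0$.

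Hence $\bar\eta\in B$. Let $cX^iY^l$ be its term of highest degree in $Y$. The coefficient of $Y^{l+2}$ in $\mathcal L\bar\eta$ is $ci(i-1)X^{i-2}$, and it vanishes by \eqref{var}. So $i\in\{0,1\}$. As $i+l(M+1)=e<1$, we get $i=l=0$. Then $\bar\eta\in K$, contrary to the choice of $b_j$. So all the $\eta_j$ vanish. \qed

\subsection{Several solutions}

\begin{proof}[Proof of Theorem C]
Pass to a minimal dependent subfamily, and let $K'=K\gen{x_3,\dots,x_k}^{alg}$. Then $x=x_1$ and $\tilde x=x_2$ are each generic over $K'$, and they are dependent over $K'$. By minimality, $K'\gen x^{alg}=K'\gen{\tilde x}^{alg}$. Theorem \ref{affine} gives $\tilde x=ax+b$ with $a,b\in K'$. Substituting in the two equations, we find
\begin{equation}\label{conj}
\begin{aligned}
\tilde f(ax+b)&=f(x)-2a'/a,\\
\tilde g(ax+b)&=ag(x)-a''x-b''-(a'x+b')\tilde f(ax+b).
\end{aligned}
\end{equation}
Expand at infinity. If $m\geq1$, the leading coefficient of the first identity shows that $a^m\in K$, and the next coefficient shows that $b\in K(a)$. If $m\leq0$ then $n\geq2$, and the second identity shows in the same way that $a^{n-1}\in K$ and $b\in K(a)$.
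\end{proof}

For two solutions of the same equation, this computation gives $a^m=1$ or $a^{n-1}=1$, with $b$ determined by $a$. We record the consequence.

\begin{cor}
The generic type of a minimal admissible equation is geometrically trivial. If $x$ is a generic solution, then $K\gen x^{alg}$ contains at most $2M$ generic solutions. When $K=\C$, the associated strongly minimal set is $\omega$-categorical.
\end{cor}

\begin{proof}[Proof of Corollary D]
By Example \ref{vdp}, the equation is strongly minimal and every solution outside $K^{alg}$ is generic. It is admissible, since $m=2$ and $n=1$. In \eqref{conj} the first identity reads
$$\tilde\epsilon\big((ax+b)^2-1\big)=\epsilon(x^2-1)-2a'/a .$$
So $a$ is constant, $b=0$, $\tilde\epsilon=\epsilon$ and $a=\pm1$. Now apply Theorem C.
\end{proof}

\section{Observations about the remaining cases}\label{rest}

\subsection{Resonance}
Resonant equations can fail to be minimal in other ways. For distinct positive integers $j,l$, the equation
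$$x''-2(j+l)xx'+2jl\,x^3=0$$
has the first integral $(y-jx^2)^j/(y-lx^2)^l$. For any nonconstant $p\in\C[x]$, the equation
$$x''-(2p+xp_x)x'+xp^2=0$$
has $u'=1$ for $u=x/(y-xp)$. Neither appears in Corollary \ref{list}. Theorem B applies to resonant equations, but we do not have an explicit list of those which are not minimal.

\subsection{Small degrees}
Theorem \ref{affine} is false for $(m,n)=(0,3)$. If $x''+\epsilon x'+px+x^3=0$ with $\epsilon,p\in\C$, then $w=x'/x$ satisfies
$$w''+\epsilon w'-2w(w^2+\epsilon w+p)=0,\qquad x^2=-(w'+w^2+\epsilon w+p).$$
Both equations are minimal for general $\epsilon,p$, by Corollary \ref{list}.

The relation exists because $w$ has movable poles. To make this precise, apply the Taylor map $K\to K[[t]]$ to the coefficients of \eqref{E}. Say that \eqref{E} \emph{has a movable pole} if the resulting equation has a solution of negative order in $k_1\pui t$ for some field $k_1\supseteq K$.

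\begin{prop}\label{small}
Theorems \ref{affine} and C also hold for polynomial equations of type C, of any degree $n\geq2$, which have no movable pole.
\end{prop}

\begin{proof}
In type C, admissibility was used only to prove Lemma \ref{poles} and \eqref{power}. Apply the first two paragraphs of the proof of Lemma \ref{poles} to the primes of $K[\tilde x,\tilde y]$. As there is no movable pole, $x$ is integral over $K[\tilde x,\tilde y]$. Likewise $\tilde x$ is integral over $K[x,y]$.

By Step 1 of Proposition \ref{lead}, all conjugates of $\tilde x$ have the weight $M/\tilde M$. So $\bar{\tilde x}$ is integral over $K[X,Y]$, and every pole of $\tilde U$ on $Z$ is a pole of $U$. By symmetry the poles are the same. At a pole, let $t$ be the local primitive of $\omega$ vanishing there. From \eqref{omega} we get
$$U^{2M}=c\,t^{-2}\big(1+O(t^{2+2/M})\big),$$
with $c\neq0$ independent of the pole. The same holds for $\tilde U^{2\tilde M}$. So a nontrivial linear combination of $U^{2M}$ and $\tilde U^{2\tilde M}$ is regular on $Z$ and has a zero. It vanishes identically, which gives \eqref{power}.
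\end{proof}

\begin{exam}
Consider the forced Duffing equation
$$x''+\epsilon x'=2x^3+px+\varphi,\qquad\epsilon,p\in\C,\quad\varphi\in K,$$
and assume that $\varphi'+\epsilon\varphi\notin\C$. This holds for $\varphi=A\cos\omega t$ with $A\omega\neq0$.

The system \eqref{quad} would give $q=\epsilon x/3$, $\lambda=-4\epsilon/3$ and $\varphi'+\epsilon\varphi=0$. So the equation is minimal. A solution with a pole would begin with $\pm t^{-1}+a_0+a_1t+a_2t^2$. Substituting shows that $a_0$, $a_1$ and $4a_2+\varphi$ lie in $\C$, and that $\varphi'=4\epsilon a_2$. So there is no movable pole.

Finally, \eqref{conj} gives $a=\pm1$, $b=0$ and $a\varphi=\varphi$, so $a=1$. By Proposition \ref{small}, any distinct generic solutions are algebraically independent over $K$, together with their first derivatives.
\end{exam}

\end{document}
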